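# Extinction, Envelope Law and Lifetime of sine-Gordon Breathers under Caputo–Time-Fractional Derivatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bountis, Cantisán, Cuevas-Maraver, Macías-Díaz and Kevrekidis observed numerically that sine-Gordon breathers disappear under the Caputo evolution
$$\partial_t^\beta\phi-\phi_{xx}+\sin\phi=0,\qquad 1<\beta<2,$$
passing from an oscillatory ("elastic") regime to a one-signed ("viscous") one. We prove this for every order and every breather frequency, and we identify the viscous profile. For small $\varepsilon=2-\beta$ we obtain and justify a closed-form law for the envelope. The viscous profile takes over in $L^2$ at the time
$$\frac4{\pi\varepsilon}\Big(3\log\frac1\varepsilon+2\log\log\frac1\varepsilon+O(1)\Big),$$
and the last sign change at the center occurs at a time of the same order. Finally, we compute the critical anti-damping to leading order and show that the balance it produces is unstable.

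## 1. Introduction

Fractional derivatives are now widely used in models of nonlinear waves [3]. A Riesz derivative in space preserves the conservative character of a wave equation, whereas a Caputo derivative in time does not. The linear theory of this effect is well developed. Gorenflo and Mainardi [4] split the fractional harmonic oscillation into a damped wave and an algebraic tail, and estimated its last zero by balancing the two. Decay rates for linear diffusion-wave equations are given in [5], and well-posedness results for semilinear ones in [6].

For the sine-Gordon model, the closest results are numerical. Following [2], the work [1] reported the disappearance of breathers, a roughly exponential envelope, a time $t_s$ after which $\phi(0,t)<0$, and a critical strength of anti-damping. For ordinary weak damping, adiabatic laws for breathers go back to the formal theory of McLaughlin and Scott [7]; see also the simulations in [8]. Rigorous modulation theory exists for kinks [9]. Muñoz and Palacios [10] proved orbital stability of the breather in the unperturbed equation by a double Bäcklund transformation, in the spirit of [11]. We are not aware of an earlier proof of a breather decay law on the dissipative time scale.

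Our purpose is to replace the observations of [1] by theorems and explicit formulas. We use the splitting of [4] to write the fractional equation as a perturbed Hamiltonian flow. The transformation of [10], in a form that is uniform for small breathers, then separates the breather from its radiation. The main difficulty is that the perturbation feeds the radiation at first order. We overcome it with a Strichartz estimate, which requires no nonresonance condition on the frequency.

Section 2 contains the model setup. Section 3 treats extinction, the envelope and the regime shift. Section 4 deals with anti-damping, and Section 5 lists what remains open.

## 2. Model setup

We consider
$$\partial_t^\beta\phi-\phi_{xx}+\sin\phi=0,\qquad \phi(\cdot,0)=\psi,\quad\phi_t(\cdot,0)=0,\qquad x\in\mathbb R,\tag{2.1}$$
in its integral form $\phi=\psi+j_\beta*(\phi_{xx}-\sin\phi)$. Here $j_\beta(t)=t^{\beta-1}/\Gamma(\beta)$, and $*$ is convolution on $[0,t]$. The classical breathers are
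$$B_{m,\theta}(x)=4\arctan\frac{m\sin\theta}{\omega\cosh mx},\qquad 0<m<1,\quad\omega=\omega(m)=\sqrt{1-m^2},$$
with $\theta=\omega t+\theta_0$. They have energy $16m$ and amplitude $4\arcsin m$. We write $\dot B=\omega\partial_\theta B$. The initial condition of [1] is $\psi=B_{m_0,\pi/2}$.

Throughout, we set
$$\varepsilon=2-\beta,\quad A=1-\partial_x^2,\quad N(s)=s-\sin s,\quad\Lambda=e^{i\pi/\beta}A^{1/\beta},\quad\eta=-\cos\frac\pi\beta=\frac{\pi\varepsilon}4+O(\varepsilon^2).$$
The norm and the real inner product of $H^s$ are denoted by $\|h\|_s=\|A^{s/2}h\|_{L^2}$ and $\langle\cdot,\cdot\rangle_s$.

Problem (2.1) is equivalent to
$$\phi=S\psi+R*N(\phi),\qquad S(t)=E_\beta(-At^\beta),\quad R=-A^{-1}S',\tag{2.2}$$
where $E_\beta$ is the Mittag-Leffler function. The decomposition of [4] reads $S=\frac2\beta\operatorname{Re}e^{t\Lambda}+S_c$, with
$$S_c(t)=-\frac{\sin\pi\varepsilon}\pi\int_0^\infty e^{-\lambda t}\frac{A\lambda^{\beta-1}}{D}\,d\lambda,\qquad D=\lambda^{2\beta}+2A\lambda^\beta\cos\pi\varepsilon+A^2.$$
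Put $R_c=-A^{-1}S_c'$ and $k(t)=\min(t^{-5/8},t^{-1-\beta})$. Since $D\ge\cos^2(\pi\varepsilon/2)(\lambda^\beta+A)^2$, we have
$$|A/D-A^{-1}|\le C\lambda^\beta,\qquad A^{5/8}\lambda^\beta/D\le C\min(\lambda^\beta,\lambda^{-3/8}).$$
Hence, in operator norm,
$$\|S_c\|\le\frac{C\varepsilon}{(1+t)^{\beta}},\qquad\Big\|S_c-\frac{t^{-\beta}A^{-1}}{\Gamma(1-\beta)}\Big\|\le C\varepsilon t^{-2\beta},\qquad\|A^{5/8}R_c\|\le C\varepsilon k(t),\tag{2.3}$$
with $C$ uniform for $\beta\ge3/2$. The map $N$ is globally Lipschitz, so iteration of (2.2) and the usual tame estimates give a unique global solution in $C([0,\infty);H^n)$ when $\psi\in H^n$, $n\ge2$.

The decomposition yields $\phi=\operatorname{Re}z+r$, where
$$z=\frac2\beta\Big(e^{t\Lambda}\psi-\Lambda A^{-1}e^{t\Lambda}*N(\phi)\Big),\qquad r=S_c\psi+R_c*N(\phi).\tag{2.4}$$
We identify a complex function $z=u-iA^{-1/2}p$ with the real pair $(u,p)$. The sine-Gordon energy and its $H^1$-gradient are
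$$H(z)=\int e(u,p)\,dx,\qquad e(u,p)=\tfrac12(p^2+u_x^2)+1-\cos u,\qquad g(z)=z-A^{-1}N(u).$$
The classical equation is $z_t=iA^{1/2}g(z)$, while (2.4) gives
$$z_t=iA^{1/2}g(z)+P,\qquad P=Lg(z)-\Lambda A^{-1}f,\qquad f=\tfrac2\beta N(u+r)-N(u),\tag{2.5}$$
with $L=\Lambda-iA^{1/2}$. For small $\varepsilon$, the symbol of $L$ and its first derivative are $O(\varepsilon A^{5/8})$. Moreover, $\operatorname{Re}L=-\eta A^{1/\beta}$ and $|\Lambda A^{-1}|\le A^{-3/8}$.

## 3. Analytical results

### 3.1. Extinction and the viscous profile

Let $V(\psi)=\int e(\psi,0)\,dx$, and define
$$\mathcal T(x,t)=\frac{t^{-\beta}}{\Gamma(1-\beta)}A^{-1}\psi(x)=\frac{t^{-\beta}}{2\Gamma(1-\beta)}\int e^{-|x-x'|}\psi(x')\,dx'.$$

**Theorem 1.** *Let $1<\beta<2$ and $\psi\in H^2$. Then $\phi_{xx}-\sin\phi\to0$ in $H^{-2}$ as $t\to\infty$. If $V(\psi)<16$, then $\|\phi(t)\|_1$ is bounded uniformly in $t$ and $\beta$, and*
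$$\|\phi(t)-\mathcal T(t)\|_1=O(t^{-1-\beta}).$$

Every breather datum has $V(\psi)=16m_0<16$ and $\psi>0$, and $\Gamma(1-\beta)<0$. Thus every breather disappears at the exact rate $t^{-\beta}$, and $t_s=\sup\{t:\phi(0,t)\ge0\}$ is finite.

*Proof.* We use the classical method of kernels of positive type [12]. Write $j_{\beta-1}(t)=\int_0^\infty e^{-\lambda t}d\varpi(\lambda)$, where $d\varpi=\pi^{-1}\sin(\pi\varepsilon)\lambda^{1-\beta}d\lambda$. Put $F=\phi_{xx}-\sin\phi$ and $h_\lambda=e^{-\lambda t}*F$. Then
$$\phi_t=\int h_\lambda\,d\varpi,\qquad F=h_\lambda'+\lambda h_\lambda,\qquad \frac d{dt}V(\phi)=-\langle F,\phi_t\rangle_0.$$
Therefore
$$V(\phi(t))+\int_0^\infty\Big(\tfrac12\|h_\lambda(t)\|_0^2+\lambda\int_0^t\|h_\lambda\|_0^2\,ds\Big)d\varpi=V(\psi).\tag{3.1}$$

It follows that $\|F\|_{-1}\le C$ and $\|h_\lambda\|_{-1}\le C/\lambda$. Using this bound for $\lambda>1$, and (3.1) with Cauchy–Schwarz for $\lambda<1$, we get $\|\phi_t\|_{-1}\le C$. Since $\|\phi_x\|_0\le C$, interpolation shows that $\phi$ is uniformly continuous in $L^2$. So $F$ is uniformly continuous in $H^{-2}$.

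By (3.1) we can fix $\lambda>0$ with $h_\lambda\in L^2_tL^2_x$. This function is Lipschitz in $H^{-2}$, so it tends to zero there. Its derivative is uniformly continuous, so it also tends to zero. Thus $F\to0$.

Now let $V(\psi)<16$. We have
$$V(\phi)\ge2\int|\phi_x\sin(\phi/2)|\,dx\ge16\sin^2\big(\tfrac14\min(\|\phi\|_\infty,2\pi)\big).$$
So $\|\phi\|_\infty$ stays a fixed distance below $2\pi$, and $\|\phi\|_1\le C$ independently of $\beta$.

For any $x_n$ and $t_n\to\infty$, a subsequence of $\phi(\cdot+x_n,t_n)$ converges locally uniformly to an $H^1$ solution of $\varphi''=\sin\varphi$ with $|\varphi|<2\pi$. The first integral $\varphi'^2=4\sin^2(\varphi/2)$, evaluated at an extremum, gives $\varphi=0$. Hence $\|\phi(t)\|_\infty\to0$.

For fixed $\beta$, (2.2) and (2.3) give
$$\|\phi\|_1\le C(1+t)^{-\beta}+Ck*\big(\|\phi\|_\infty^2\|\phi\|_1\big).$$
Since $k*(1+t)^{-\beta}\le C(1+t)^{-\beta}$ and $\|\phi\|_\infty\to0$, the contribution of large times can be absorbed into $\sup_{s\le t}(1+s)^\beta\|\phi(s)\|_1$. This supremum is therefore bounded. Then $\|N(\phi)\|_1=O(t^{-3\beta})$ and $\|R*N(\phi)\|_1=O(t^{-1-\beta})$. The second bound in (2.3) concludes the proof. ∎

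### 3.2. The envelope in the elastic regime

From now on, $\psi=B_{m_0,\pi/2}$ with $m_0\in(0,1)$ fixed, $\varepsilon$ is small, and constants do not depend on $\varepsilon$. Let $\mu(\tau)$ solve
$$\boxed{\ \frac{d\mu}{d\tau}=-\frac\pi4\sqrt{1-\mu^2}\,\Big(\mu+(1-\mu^2)\operatorname{artanh}\mu\Big),\qquad\mu(0)=m_0.\ }\tag{3.2}$$
The right-hand side is $-\frac\pi2\mu+O(\mu^3)$, so $\mu\asymp e^{-\pi\tau/2}$.

**Theorem 2.** *There is $\kappa>0$ with the following property. For small $\varepsilon$, put $t_1=\kappa\varepsilon^{-1}\log(1/\varepsilon)$. Then $\mu(\varepsilon t)\ge\varepsilon^{1/100}$ on $[0,t_1]$, and there is a continuous phase $\theta$ such that*
$$\|\phi(t)-B_{\mu(\varepsilon t),\theta(t)}\|_1\le\varepsilon^{1/40},\qquad\big|\theta(t)-\theta(s)-\omega(\mu(\varepsilon t))(t-s)\big|\le\varepsilon^{1/40}\tag{3.3}$$
*for all $s,t\in[0,t_1]$ with $|t-s|\le1$.*

Thus the frequency rises toward $1$, and the decay rate of the amplitude approaches $\pi\varepsilon/2$. To leading order this is twice the rate $\eta$ of the harmonic oscillator of unit frequency.

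We first construct coordinates near the breathers. Let $b_{m,\theta}=B_{m,\theta}-iA^{-1/2}\dot B_{m,\theta}$. For $w=y-iA^{-1/2}q$ put
$$[w]=\|y\|_\infty+\|(1+\partial_x)^{-1}q\|_\infty.$$
The transformation below and its energy identity are versions of those in [10]. What we need in addition is uniformity as $m\to0$ and the bounds (c) and (d).

**Lemma 1.** *Fix $\bar m<1$. There is $\delta>0$ such that, on the set of even $z$ with $\|z-b_{m_*,\theta_*}\|_1<\delta\sqrt{m_*}$ for some $\theta_*$ and $0<m_*\le\bar m$, there is a smooth map $z\mapsto(m,\theta,w)$ sending $b_{m,\theta}$ to $(m,\theta,0)$. Here $\theta\in\mathbb R/2\pi\mathbb Z$, and $w\in H^1$ is even. With $b=b_{m(z),\theta(z)}$ and $Q(z)=H(w)$, the following hold uniformly.*

*(a) $H(z)=16m+Q$ and $\|z-b\|_1^2\asymp\|w\|_1^2\asymp Q$.*

*(b) If $z$ is a smooth solution of the classical equation, then so is $w$. Moreover, $m$ is constant and $|\dot\theta-\omega|\le C\|w\|_1$.*

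*(c) We have*
$$\|dw(z)h\|_0+m^{-1/2}|dm(z)h|+m^{1/2}|d\theta(z)h|\le C\|h\|_0,\qquad|(dm(z)-dm(b))h|\le C\|w\|_1\|h\|_0.$$

*(d) The $H^1$-gradient satisfies $\|\nabla Q\|_1\le C\|w\|_1$, and*
$$|dQ(z)h|\le C([w]+Q)\,m^{-1/2}\big(\|h\|_2+m\|xh\|_2\big).$$

*Proof.* We work on $x\le0$ and extend pairs evenly. Write $c_y=\cos\frac y2$ and $s_y=\sin\frac y2$, and likewise $c_u,s_u$.

*Step 1: algebra.* The Bäcklund transformation with parameter $m+i\omega$ has the Riccati form $\zeta_x=X_m$, $\zeta_t=Y_m$, where
$$X_m(\zeta;y,q)=\tfrac{1+\zeta^2}4q+m\zeta c_y+\tfrac{i\omega}2(1-\zeta^2)s_y,\qquad Y_m(\zeta;y)=\tfrac{1+\zeta^2}4y_x+i\omega\zeta c_y+\tfrac m2(1-\zeta^2)s_y.$$
For $q=y_t$, the compatibility condition is $(1+\zeta^2)(y_{tt}-y_{xx}+\sin y)=0$. Put
$$n_1+in_2=\frac{2\zeta}{1+|\zeta|^2},\qquad n_3=\frac{|\zeta|^2-1}{|\zeta|^2+1},$$
and relate $(y,q)$ to $(u,p)$ by
$$u-y=4\arctan(mn_2/\omega),\qquad p-q=2mn_1(c_u+c_y).\tag{3.4}$$
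The first relation gives
$$\omega(s_u-s_y)=mn_2(c_u+c_y),\quad\omega(c_y-c_u)=mn_2(s_u+s_y),\quad e^{iu/2}+e^{iy/2}=\frac{2\omega e^{iy/2}}{\omega-imn_2}.\tag{3.5}$$
Substitution shows that $X_m(\zeta;y,q)=X_{-m}(\zeta;u,p)$. If $\zeta_x$ equals this common value, then
$$n_{2,x}=-n_3(\omega s_y+mc_yn_2),\qquad n_{3,x}=\tfrac12qn_1+\omega s_yn_2+mc_y(1-n_3^2),$$
and the same formulas hold with $(u,p,-m)$ in place of $(y,q,m)$.

The formula for $n_{2,x}$ and (3.5) give $u_x-y_x=-2mn_3(s_u+s_y)$, whence $Y_m(\zeta;y)=Y_{-m}(\zeta;u)$. Averaging the two formulas for $n_{3,x}$ and using (3.5), we find
$$e(u,p)-e(y,q)=\partial_x\big[4mn_3(c_u+c_y)\big].$$
For $\zeta\in H^1(\mathbb R_-)$, integration gives
$$H(z)=H(w)+16m+8m\,n_3(c_u+c_y)\big|_{x=0}.\tag{3.6}$$

*Step 2: the coordinates.* Fix $(m_*,\theta_*)$ and set $\xi=m_*x$. Measure $\zeta$ in $H^1(\mathbb R_-,d\xi)$, the functions $z,w$ in the norm $m_*^{-1/2}\|\cdot\|_1$, and $m$ in units of $m_*$. The maps $m_*^{-1}X_{\pm m}$, with values in $L^2(d\xi)$, are then smooth, and so are the maps (3.4). Their derivatives are bounded independently of $m_*$ near the base point
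$$m=m_*,\qquad w=0,\qquad\zeta=e^{\xi+i\theta_*},\qquad z=b_{m_*,\theta_*}.$$

We apply the implicit function theorem in both directions.

- Given $(m,\zeta(0),w)$, we solve $\zeta_x=X_m(\zeta;y,q)$. The linearization $\partial_\xi-1$, with data at $\xi=0$, is invertible.
- Given $(m,z)$, we solve $\zeta_x=X_{-m}(\zeta;u,p)$ with no boundary condition. At the base point, $a:=\partial_\zeta X_{-m}=-m+O(me^{mx})$. The linearization is uniformly invertible, since its inverse has the kernel
$$\exp\int_{x'}^xa=O\big(e^{-m(x-x')}\big),\qquad x'<x\le0.\tag{3.7}$$

By Step 1, for fixed $m$ these constructions give mutually inverse maps $(\zeta(0),w)\leftrightarrow z$.

Differentiating (3.6) in $m$ at the base point, with $z$ fixed, gives $|m_*\partial_mn_3(0)|\ge1$. So the condition $|\zeta(0)|=1$ determines $m(z)$ with uniform bounds, and we define $e^{i\theta}=\zeta(0)$. Nearby breathers have nearby parameters, so local uniqueness makes these definitions agree on overlaps. This proves (a).

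*Step 3: proof of (b).* The reflection $\zeta(-x)=1/\overline{\zeta(x)}$ continues $\zeta$ across $x=0$ and makes $n_1,n_2$ even. Hence $w$ is smooth when $z$ is.

Let $w$ evolve classically, keep $m$ fixed, and let $\dot\theta=(\omega c_y-ms_y\sin\theta)|_{x=0}$. This is the equation $\zeta_t=Y_m$ at $x=0$, and compatibility extends it to all $x\le0$. Then $n_{2,t}=n_1(\omega c_y-ms_yn_2)$, so $u_t=p$ by (3.5).

By Step 1, $\zeta$ solves the Riccati system for $(u,-m)$. Since $X_m$ and $Y_m$ cannot both vanish at $\zeta=\pm i$, the set where $\zeta^2=-1$ has empty interior. Compatibility therefore shows that $u$ solves the sine-Gordon equation. Also $u_x(0)=0$, because $n_3(0)=0$. Uniqueness gives (b).

*Step 4: proof of (c).* Let $h$ correspond to $(\delta u,\delta p)$. At fixed $m$,
$$\delta\zeta_x=a\,\delta\zeta+a_1\delta u+a_2\delta p,\qquad a_1=\partial_uX_{-m},\quad a_2=\tfrac14(1+\zeta^2).\tag{3.8}$$
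Write $\delta p=h_0+\partial_xh_1$, where $h_0=A^{-1}\delta p$ and $h_1=-\partial_xh_0$. Then $h_1(0)=0$, and $\chi=\delta\zeta-a_2h_1$ solves
$$\chi_x=a\chi+a_1\delta u+a_2h_0+a_3h_1,\qquad a_3=aa_2-\tfrac12\zeta X_{-m}.$$
The variable $p$ cancels in $a_3$. Thus $a_1,a_2,a_3$ are bounded in $L^\infty$ and depend on $z$ in a uniformly Lipschitz way in the norms of Step 2.

Consequently, the map $h\mapsto\chi$ from $L^2(dx)$ to $H^1(d\xi)$ has norm $O(m^{-1/2})$. It changes by $O(m^{-1}\|z-b\|_1)$ between $b$ and $z$. Since $\delta\zeta(0)=\chi(0)$ and $dm(z)h=-\delta n_3(0)/\partial_mn_3(0)$, the bounds on $dm$ and $d\theta$ follow. The bound on $dw$ follows from (3.4), because $m\|\delta\zeta\|_{L^2(dx)}\le C\|h\|_0$ and $\|\partial_mw\|_1\le Cm^{-1/2}$.

*Step 5: proof of (d).* By Step 2,
$$dQ(z)h=\langle g(w),dw(z)h\rangle_1=\langle w,dw(b)h\rangle_1+O(m^{-1/2}Q\|h\|_1),$$
which gives the gradient bound.

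Let $\mathcal W=W^{2,1}\times W^{1,1}$ on $\mathbb R_-$. At $z=b$, (3.7) and (3.8) give
$$|\delta\zeta(0)|+m\|\delta\zeta\|_{W^{2,1}}\le C\|h\|_{\mathcal W}.$$
Hence $|\delta m|\le Cm\|h\|_{\mathcal W}$. The variation of $m$ adds to (3.4) and (3.8) terms that are $O(|\delta m|e^{mx})$ together with their derivatives. Therefore $\|dw(b)h\|_{\mathcal W}\le C\|h\|_{\mathcal W}$.

Integration by parts now gives $|\langle w,dw(b)h\rangle_1|\le C[w]\|h\|_{\mathcal W}$. Finally, Cauchy–Schwarz gives $\|h\|_{\mathcal W}\le Cm^{-1/2}(\|h\|_2+m\|xh\|_2)$. ∎

*Proof of Theorem 2.* Fix $\bar m\in(m_0,1)$ and put $d(t)=\varepsilon^{1/10}e^{K\varepsilon t}$. We choose first $K$ large, then $\kappa$ small, and then $\varepsilon$ small. In particular, we require $d\le\varepsilon^{1/12}$ and $\mu\ge\varepsilon^{1/100}$ on $[0,t_1]$.

Since $z(0)=b_{m_0,\pi/2}+O(\varepsilon)$, we may work on the maximal initial subinterval of $[0,t_1]$ on which
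$$\|w\|_1\le d,\qquad|m-\mu(\varepsilon t)|\le\varepsilon^{1/30}.\tag{3.9}$$
There $z$ stays well inside the domain of Lemma 1. We will improve both inequalities.

*Step 1: size of the perturbation.* Theorem 1 and (2.3) give $\|r\|_2\le C\varepsilon$. With $B=\operatorname{Re}b$, set $f_0=\frac\varepsilon2N(B)+N'(B)r$. Then
$$\|f\|_{-1/4}\le C\varepsilon,\qquad\|f-f_0\|_{-1/4}\le C\varepsilon(\|w\|_1+\varepsilon).\tag{3.10}$$
These bounds hold even in $H^1$, but the weaker norm will be useful in Section 4. From (2.5),
$$\dot H\le-\tfrac\eta2\|g(z)\|_{3/2}^2+C\varepsilon,\qquad\|P\|_0\le C\varepsilon(\|g(z)\|_{3/2}+1).$$
By Cauchy–Schwarz,
$$\int_I\|P\|_0\,dt\le C(\varepsilon|I|)^{1/2}\qquad\text{if }|I|\le1/\varepsilon.\tag{3.11}$$

*Step 2: the radiated energy.* By Lemma 1(a), $g(z)=\nabla Q+g(b)+g_1$, where $g_1=16(\nabla m(z)-\nabla m(b))$. By Lemma 1(c), $\|g_1\|_2\le C\|w\|_1$. Thus
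$$P=L\nabla Q+P_0+P_1,\qquad P_0=Lg(b)-\Lambda A^{-1}f_0,\qquad\|P_1\|_{1/2}\le C\varepsilon(\|w\|_1+\varepsilon).\tag{3.12}$$
Here $g(b)=-A^{-1}\ddot B-iA^{-1/2}\dot B$. The function $B$ and its derivatives in $x,\theta$ are $O(me^{-m|x|})$, so $\|P_0\|_2+m\|xP_0\|_2\le C\varepsilon\sqrt m$.

The classical flow conserves $Q$. Lemma 1(d) and Young's inequality therefore give
$$\dot Q\le-\eta\|\nabla Q\|_{3/2}^2+\|\nabla Q\|_{3/2}\|P_1\|_{1/2}+C\varepsilon([w]+Q)\le C\varepsilon([w]+d^2).\tag{3.13}$$

*Step 3: dispersion.* We show that $[w]$ is $O(d^2)$ on average. By Lemma 1(b),
$$w_t=iA^{1/2}w-iA^{-1/2}N(y)+dw(z)P.$$
We use the Klein–Gordon Strichartz estimate $\|e^{itA^{1/2}}h\|_{L^4_tL^\infty_x}\le C\|h\|_1$. It follows by the $TT^*$ argument [13] from the dispersive bound $C2^{3j/2}|t|^{-1/2}$ on the $j$-th dyadic block.

Let $I$ be an interval of length at most $T=c_1d^{-4}$, where $d$ is evaluated at its left endpoint and $c_1$ is a small constant. Then $T\le\varepsilon^{-2/5}$, so $d(t)$ at most doubles on $I$.

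Frequencies above $T^{1/2}$ contribute at most $CT^{-1/4}d$ to $[w]$. For the remaining frequencies we use Duhamel's formula, Lemma 1(c) and (3.11). The quantity $\Sigma=\|[w]\|_{L^4(I)}$ then satisfies
$$\Sigma\le C\big(d+dT^{1/2}\Sigma^2+T\varepsilon^{1/2}\big).$$
Since $T\varepsilon^{1/2}\le d$ and $d^2T^{1/2}=\sqrt{c_1}$, continuity in the length of $I$ gives $\Sigma\le Cd$. Hence $\int_I[w]\,dt\le T^{3/4}\Sigma\le CTd^2$.

Summing over consecutive intervals and integrating (3.13), we get
$$Q(t)\le C(K^{-1}+\varepsilon^{3/5})\,d(t)^2,$$
with $C$ independent of $K$. For large $K$ this improves the first inequality in (3.9).

*Step 4: the memory term.* Lemma 1 and (3.12) give
$$16\dot m=\langle g(b),P_0\rangle_1+O(\varepsilon d+d\|P\|_0).\tag{3.14}$$
Let $\ell=\varepsilon^{-1/24}$. For $0\le s\le\min(\ell,t)$, Lemma 1(b), (c) and (3.11) give
$$|m(t-s)-m(t)|\le C(\varepsilon\ell)^{1/2},\qquad|\theta(t-s)-\theta(t)+\omega s|\le C/\ell.\tag{3.15}$$
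So $\|\phi(t-s)-B_{m,\theta-\omega s}\|_1\le C/\ell$, with the parameters taken at time $t$.

The $\beta$-derivative of $\lambda^\beta/D$ is $O\big((1+|\log\lambda|)\min(\lambda,\lambda^{-1})\big)$. Together with (2.3), this shows that $r=-\varepsilon\varrho+O(\varepsilon/\ell)$ in $L^2$ for $t\ge\ell$, where
$$\varrho=\int_0^\infty\!\!\int_0^\infty e^{-\lambda s}\frac{\lambda^2}{(\lambda^2+A)^2}N(B_{m,\theta-\omega s})\,d\lambda\,ds.$$
Therefore $\langle g(b),P_0\rangle_1=\varepsilon G(m,\theta)+O(\varepsilon/\ell)$ for $t\ge\ell$, with
$$G=-\tfrac\pi4\|g(b)\|_{3/2}^2+\big\langle\tfrac12N(B)-N'(B)\varrho,\dot B\big\rangle_0.$$
The function $G$ is bounded and Lipschitz in $(\log m,\theta)$.

*Step 5: averaging.* Write $B=\sum B_ne^{in\theta}$, $\nu=|n|\omega$ and $\Omega=A^{1/2}$. The classical equation shows that the $n$-th coefficient of $N(B)$ is $(\Omega^2-\nu^2)B_n$. The term $\langle N(B),\dot B\rangle_0$ has zero mean, and $N'(B)\dot B=\omega\partial_\theta N(B)$. Using
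$$\int_0^\infty\frac{\lambda^2\,d\lambda}{(\lambda^2+\Omega^2)^2(\lambda^2+\nu^2)}=\frac\pi{4\Omega(\Omega+\nu)^2},$$
we find that the mean of $G$ over $\theta$ is
$$\bar G=-\frac\pi4\sum_n\Big\langle\frac{\nu^2}\Omega\big(\Omega^2+\nu^2-(\Omega-\nu)^2\big)B_n,B_n\Big\rangle_0=-\frac\pi2\sum_n\nu^3\|B_n\|_0^2.$$

Put $\rho=m/(\omega\cosh mx)=2\alpha/(1-\alpha^2)$, with $0<\alpha<1$. Then
$$B=8\sum_{n>0\text{ odd}}\frac{\alpha^n}n\sin n\theta,\qquad\sum_n|n|^3|B_n|^2=4\Big(\rho^2+\frac{\rho^2}{1+\rho^2}\Big).\tag{3.16}$$
The two terms in parentheses have integrals $2m/\omega^2$ and $2\operatorname{artanh}m$. Thus $\bar G/16$ is the right-hand side of (3.2).

We now integrate (3.14) over successive periods, using (3.11) and (3.15). The interval $[0,\ell]$ contributes $O(\varepsilon\ell)$, and we obtain
$$m(t)=m_0+\frac\varepsilon{16}\int_0^t\bar G(m(s))\,ds+O\big(\varepsilon^{1/24}\log\tfrac1\varepsilon\big).$$
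Since $\bar G$ is Lipschitz on $[0,\bar m]$, Gronwall's inequality gives $|m-\mu|\le C\varepsilon^{1/24-C\kappa}\log\frac1\varepsilon$. For small $\kappa$ this improves the second inequality in (3.9).

Hence (3.9) holds on all of $[0,t_1]$. Together with (3.15) and $\|\partial_mB\|_1\le Cm^{-1/2}$, it implies (3.3). ∎

### 3.3. The shift from the elastic to the viscous regime

Besides $t_s$, we consider the time after which the viscous profile dominates in $L^2$:
$$T_s=\sup\{t:\|\phi(t)-\mathcal T(t)\|_0\ge\|\mathcal T(t)\|_0\}.$$

**Theorem 3.** *For every $m_0\in(0,1)$, as $\varepsilon\to0$,*
$$T_s=\frac4{\pi\varepsilon}\Big(3\log\frac1\varepsilon+2\log\log\frac1\varepsilon+O(1)\Big),\qquad\frac\kappa\varepsilon\log\frac1\varepsilon-C\le t_s\le T_s+\frac C\varepsilon.$$

For $\beta=1.9$ the two explicit terms give about $109$, while [1] reports $t_s=120.98$. The leading term is the one given by the linear balance of [4]. To show that it survives the nonlinear evolution, we must exclude a transfer of energy to high frequencies, which are damped faster. We do so with a second classical conservation law, generated by the real Bäcklund transformation.

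**Lemma 2.** *For small $Z=\|z\|_1$, the classical equation has a smooth conserved functional $M$ such that*
$$M(z)=\tfrac12\|z\|_0^2+O(Z^4),\qquad dM(z)h=\langle z,h\rangle_0+O(Z^3\|h\|_0).$$

*Proof.* The implicit function theorem gives a unique small $v\in H^1(\mathbb R)$ with $v_x=p+2s_vc_u$. In $L^2$ it satisfies
$$v=(\partial_x-1)^{-1}p+O(Z^3),\qquad\delta v=(\partial_x-1)^{-1}\delta p+O(Z^2\|h\|_0).$$
Thus $M=4\int(1-c_uc_v)\,dx$ has the stated expansions.

Along a smooth classical solution, the function $J=v_t-u_x-2c_vs_u\in L^2$ solves $J_x=c_uc_vJ$, so it vanishes. Then $\partial_t(c_uc_v)=-\partial_x(s_us_v)$, and $M$ is conserved. ∎

*Proof of Theorem 3.* By Theorem 2, there is $t\in[t_1-C,t_1]$ with $\sin\theta(t)=1$. At that time $\phi(0,t)\ge4\mu-\varepsilon^{1/40}>0$. This is the lower bound on $t_s$.

*Upper bounds.* Let $W=e^{-\eta t}+\varepsilon(1+t)^{-\beta}$. By (3.9), $Z+\|\phi\|_1\le CW$ on $[0,t_1]$. Take a large constant $K_1$, and suppose that $Z+\|\phi\|_1\le K_1W$ up to a time $t\ge t_1$. Splitting the convolution at $t/2$ gives
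$$\|R_c*N(\phi)\|_1\le CK_1^3\big(t^{-1-\beta}+\varepsilon e^{-\eta t}\big).\tag{3.17}$$

Since $\|r\|_1\le C\varepsilon$, we have $\|f\|_1\le C\varepsilon K_1^2W^2$. Also, $Z$ is small and $\|g\|_1^2=2H+O(Z^4)$. Hence
$$\dot H\le-2\eta H+C\varepsilon K_1^2W^2\sqrt H.$$
The function $s^{-2\beta}e^{\eta s/2}$ increases for $s\ge t_1$, so integration yields
$$\sqrt{H(t)}\le e^{-\eta(t-t_1)}\sqrt{H(t_1)}+CK_1^2\big(e^{-\eta t_1}e^{-\eta t}+\varepsilon^2t^{-2\beta}\big).\tag{3.18}$$
Since $\varepsilon t_1\to\infty$, all terms containing $K_1$ in (3.17) and (3.18) are $o(W)$, uniformly in $t\ge t_1$. So the bootstrap closes, and for all $t\ge t_1$,
$$Z\le C(e^{-\eta t}+t^{-1-\beta}),\qquad\|\phi-\mathcal T-\operatorname{Re}z\|_1\le C(\varepsilon e^{-\eta t}+t^{-1-\beta}).\tag{3.19}$$

We have $-\mathcal T(0,t)\asymp\|\mathcal T\|_0\asymp\varepsilon t^{-\beta}$, which is much larger than $t^{-1-\beta}$ for $t\ge t_1$. On this range, the ratio $e^{-\eta t}/(\varepsilon t^{-\beta})$ has logarithmic derivative at most $-\eta/2$. It equals $1$ at a time $t_2$ with
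$$\eta t_2=3\log\tfrac1\varepsilon+2\log\log\tfrac1\varepsilon+O(1).$$
By (3.19), both $t_s$ and $T_s$ are at most $t_2+C/\varepsilon$.

*Lower bound on $T_s$.* On $[t_1,t_2]$ we have $W\le2e^{-\eta t}$, and (3.11) remains valid. Equation (2.5) and Lemma 2 give
$$\dot H+2\eta H=-\eta\langle A(A^{1/\beta}-1)g,g\rangle_0+\mathcal E_1,\qquad\dot M+2\eta M=-\eta\langle(A^{1/\beta}-1)g,g\rangle_0+\mathcal E_2,$$
where $|\mathcal E_j|\le Ce^{-3\eta t}(\varepsilon+\|P\|_0)$. Thus $\int_{t_1}^{t_2}e^{2\eta t}|\mathcal E_j|\,dt=O(\varepsilon^c)$ for some $c>0$.

Subtracting the two identities, we see that $e^{2\eta t}(H-M)$ is nonincreasing up to $O(\varepsilon^c)$. Now $H-M=\frac12\|z_x\|_0^2+O(Z^4)$. At $t_1$ we have $\|z_x\|_0^2\le C(\mu^3+d^2)$ and $Z^2\asymp\mu\asymp e^{-2\eta t_1}$. After decreasing $c$, we conclude that
$$\|z_x\|_0^2+\|g_x\|_0^2\le C\varepsilon^ce^{-2\eta t}\qquad\text{on }[t_1,t_2].\tag{3.20}$$

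Since $0\le A^{1/\beta}-1\le A-1$, the quantity $e^{2\eta t}M$ changes by $O(\varepsilon^c\log\frac1\varepsilon)$ on this interval. Hence $\|z\|_0\asymp e^{-\eta t}$, and by (3.20) also $\|z\|_{-1}\asymp e^{-\eta t}$.

Finally, (2.5) and (3.20) give $\|z_t-iz\|_{-1}=o(e^{-\eta t})$. So $z(t+\pi/2)=iz(t)+o(e^{-\eta t})$ in $H^{-1}$. At one of the times $t$ and $t+\pi/2$ we therefore have $\|\operatorname{Re}z\|_0\ge c'e^{-\eta t}$. Taking $t=t_2-C'/\varepsilon$ with $C'$ large, and using (3.19), we obtain $T_s\ge t_2-C'/\varepsilon$. ∎

## 4. The effect of anti-damping terms

As in [1], we now add $\gamma\phi_t$ to the left-hand side of (2.1). Put $\gamma=-\sigma\varepsilon$ with $\sigma\in\mathbb R$ fixed, and define
$$\sigma_c(m)=\frac\pi4\,\frac{m+(1-m^2)\operatorname{artanh}m}{\arcsin m}.$$

**Theorem 4.** *Let $\mu=\sin\vartheta$, where*
$$\frac{d\vartheta}{d\tau}=\big(\sigma-\sigma_c(\sin\vartheta)\big)\vartheta,\qquad\vartheta(0)=\arcsin m_0.\tag{4.1}$$
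*If $\vartheta<\pi/2$ on $[0,\tau_0]$, then (3.3) holds on $[0,\tau_0/\varepsilon]$ for small $\varepsilon$. Moreover, $\sigma_c$ decreases strictly from $\pi/2$ to $1/2$ on $(0,1)$.*

*Proof.* Replace $N(\phi)$ in (2.2) and (2.4) by $\mathcal N=N(\phi)+\sigma\varepsilon\phi_t$. Then (2.5) holds with $f=\frac2\beta\mathcal N-N(u)$. Since $R(0)=0$ and $\|R'(t)\|\le C_\beta t^{\beta-2}$, the Volterra system for $(\phi,\phi_t)$ has a global solution in every $H^n$.

We repeat the proof of Theorem 2 with $\max\mu<\bar m<1$. In place of Theorem 1, we add the hypothesis $\|r\|_1\le1$ to (3.9).

Let $U=\sup_{s\le t}\|\phi_t(s)\|_{-1/4}$. By (2.3), $r=r_0+r_1$, where
$$r_0=S_c\psi+R_c*N(\phi),\qquad\|r_0\|_2\le C\varepsilon,\qquad\|r_1\|_1\le C\varepsilon^2U.$$
The integral formula for $R_c$ gives $\sup\|R_c\|+\int_0^\infty\|R_c'\|\,dt\le C\varepsilon$. From
$$\phi_t=p+\operatorname{Re}P-R_cA\psi+R_c(0)\mathcal N+R_c'*\mathcal N$$
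we get $\|\phi_t-p\|_{-1/4}\le C\varepsilon(1+U)$. Hence $U\le C$, which improves the added hypothesis. We also obtain $\|\phi_t-\dot B\|_{-1/4}\le C(\|w\|_1+\varepsilon)$.

Thus (3.10) holds with $f_0=\frac\varepsilon2N(B)+N'(B)r_0+\sigma\varepsilon\dot B$. Steps 1–5 now apply with $G$ replaced by $G+\sigma\|\dot B\|_0^2$. By the series in (3.16), the mean of $\|\dot B\|_0^2$ is
$$8\omega^2\int\frac{\rho^2\,dx}{\sqrt{1+\rho^2}}=16\,\omega\arcsin m.$$
This gives (4.1).

For the monotonicity, write $\sigma_c=\pi h(\vartheta)/(4\vartheta)$, where $h=\sin\vartheta+\cos^2\vartheta\operatorname{artanh}(\sin\vartheta)$. Then
$$\vartheta h'=2\vartheta\cos\vartheta\,\big(1-\sin\vartheta\operatorname{artanh}(\sin\vartheta)\big)\le2\vartheta\cos^3\vartheta<2\sin\vartheta\cos^2\vartheta\le h.$$
The limits at the endpoints are immediate. ∎

To leading order, the critical coefficient is therefore
$$\gamma_c=-(2-\beta)\,\sigma_c(m_0).$$
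For $\beta=1.9$ and $\omega=0.8$ this is about $-0.127$. The value found numerically in [1] is $-0.1245$.

Since $\sigma_c$ decreases, the balanced state is an unstable equilibrium of (4.1). With weaker pumping, the envelope $4\vartheta$ decays to zero. With stronger pumping, it reaches the kink–antikink threshold $2\pi$ in finite slow time. This is consistent with the breakup reported in [1].

## 5. Conclusions and future challenges

We have proved that every breather disappears under a Caputo derivative of order $1<\beta<2$, leaving an explicit negative tail. Near $\beta=2$ we have determined the envelope, the time $T_s$ at which the tail takes over, and the critical anti-damping.

For the pointwise time $t_s$ we obtain the exact order $\varepsilon^{-1}\log(1/\varepsilon)$ and the upper constant $12/\pi$, but not the exact constant. Finding it would require following the solution at $x=0$ through the stage in which the breather turns into radiation. The error exponents in Theorem 2 are not optimized. Also, Theorem 4 stops before the kink–antikink threshold, so the formation and motion of the kinks remain open, as does the extension to Riesz spatial derivatives.
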